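\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\eHK}{e_{\mathrm{HK}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\mean}{\overline{\mathbb E}}
\newcommand{\mah}{\mathrm m}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Tr}{Tr}
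\DeclareMathOperator{\length}{length}

\begin{document}
\title{Hilbert--Kunz multiplicity and $F$-signature modulo most primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Hilbert--Kunz multiplicities of an integer hypersurface $f=0$ in different characteristics, with no restriction on the dimension. We show that their mean relative entropy with respect to a characteristic zero invariant is at most the Mahler measure of $f$, and that the constant in this inequality is optimal. As a result, the value at any one prime bounds the values at most primes, up to an explicit error. We prove related estimates for $F$-signature and in higher codimension. The error is negligible when the multiplicity is large compared to the height, but we do not prove convergence as $p\to\infty$ for a fixed ring.
\end{abstract}

\maketitle

\section{Introduction}

A singularity defined over $\Z$ has a Hilbert--Kunz multiplicity and an $F$-signature in every characteristic, and one would like these numbers to be related. When the base of a family has a fixed characteristic, Carvajal-Rojas, Schwede and Tucker showed that the generic fiber controls the general one. This is the main step in their Bertini theorems.

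\begin{theorem*}[\cite{CST}]
Let $A\subseteq R$ be a flat finite type extension of domains with geometrically normal fibers, where $A$ is regular and of finite type over a perfect field of characteristic $p$. If the generic fiber, taken over the perfection of the fraction field of $A$, has $\eHK<\lambda$ (resp.\ $s>\lambda$), then so do the closed fibers over a dense open subset of $\Spec A$.
\end{theorem*}

Over $\Spec\Z$ the generic fiber has no Frobenius, and two closed fibers never have the same one. Writing $R_p$ for the reduction modulo $p$, it is a long-standing problem whether $\eHK(R_p)$ converges as $p\to\infty$. Convergence is known for diagonal hypersurfaces and some other rings where one can compute \cite{GM,Meng,CR}, and for cones over curves.

\begin{theorem*}[\cite{Trivedi}]
The Hilbert--Kunz multiplicities of the reductions of an irreducible projective curve of characteristic zero converge as $p\to\infty$.
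\end{theorem*}

There are also general results that are uniform in $p$. The first Frobenius power approximates $\eHK(R_p)$ when $p$ is large \cite{BLM,Smirnov}, and the $F$-signatures of the reductions of a klt singularity stay away from zero, by Ajit--Apsley and independently Luo--Polstra (see \cite{AA}). These results do not say that the values at two primes are close to each other.

In this paper we obtain such a comparison from heights. For $0\neq f\in\Z[x_1,\dots,x_n]$, set
\[
\mah(f)=\int_{\T^n}\log|f|,\qquad \mah^+(f)=\int_{\T^n}\log\max(1,|f|),
\]
where $\T^n$ is the unit torus with its Haar probability measure. The first number is the logarithmic Mahler measure. Both are at most the logarithm of the sum of the absolute values of the coefficients of $f$.

\begin{mainthm*}[Theorems \ref{thm.HK} and \ref{thm.Fsig}]
Let $n\geq2$, and let $f\in\Z[x_1,\dots,x_n]$ be primitive and squarefree, of multiplicity $\mu\geq1$ at the origin. Let $e_p$ be the Hilbert--Kunz multiplicity of $\F_p[x]/(f)$ at the origin. There is a number $\lambda\in[\mu/n,\mu]$, defined in characteristic zero, such that $\lambda\leq e_p$ for every $p$ and
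\[
\limsup_{X\to\infty}\frac1{\log X}\sum_{p\leq X}\frac{\log p}{p}
\Bigl(e_p\log\frac{e_p}{\lambda}-e_p+\lambda\Bigr)\leq\mah(f).
\]
For every prime $\ell$ and every $0<\varepsilon\leq1$, the primes $p$ with $e_p\geq(1+\varepsilon)e_\ell$ have upper density at most $4\,\mah(f)/(\varepsilon^2e_\ell)$.

Likewise, let $s_p(t)$ be the $F$-signature of the pair $(\F_p[x]_{(x)},f^t)$. There is a function $s_0(t)$, defined in characteristic zero, such that $s_p(t)\leq s_0(t)$ for every $p$ and
\[
\limsup_{X\to\infty}\frac1{\pi(X)}\sum_{p\leq X}\bigl(s_0(t)-s_p(t)\bigr)
\leq t\Bigl(\mah^+(f)+2\sqrt{\lambda\,\mah^+(f)}\Bigr).
\]
\end{mainthm*}

The constants in these estimates do not depend on the dimension, and the coefficient $1$ of $\mah(f)$ in the first one is best possible (Example \ref{ex.sharp}). If $n$ is fixed, $\mu\to\infty$, and $\mah(f)=o(\mu)$, then $e_p=(1+o(1))\lambda$ outside a set of primes of upper density $o(1)$. This holds however singular the hypersurface is. It applies, for instance, to all primitive squarefree forms of degree $\mu$ with coefficients of size $\exp(o(\mu))$. In arbitrary codimension we prove a similar statement for the covers obtained by extracting roots of the coordinates (Theorem \ref{thm.Kummer}).

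These results fall short of solving the convergence problem. For a fixed $f$ the error terms do not tend to zero, and we do not show that the exceptional sets of primes are finite.

The proof studies one object that makes sense in all characteristics, the abelian group $\Z[x]/(f,x_1^N,\dots,x_n^N)$. We use two facts about it.
\begin{itemize}
\item[(1)] Its reduction modulo $p$ gives an upper bound for $e_p$, for \emph{all} primes $p\geq N$ of size comparable to $N$ at once.
\item[(2)] The logarithm of the order of its torsion is at most $(\mah(f)+o(1))N^n$.
\end{itemize}
A prime $p\approx N$ at which $e_p$ is too large contributes a constant times $N^{n-1}\log p$ to that logarithm. By the prime number theorem, the sum of these contributions has exactly the order of magnitude allowed by (2).

The idea behind (2) is familiar from L\"uck approximation and from the study of homology torsion growth \cite{Luck,Le}. Playing Frobenius congruences at many primes against the size of a determinant goes back to Dobrowolski \cite{Dob}. For $f=x+y+z$, the relevant determinants and their prime factors were studied by Li and Zanello \cite{LZ}.

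\section{Preliminaries}

\subsection{Hilbert--Kunz multiplicity and $F$-signature}
The letters $p$ and $\ell$ denote primes and $q$ denotes a power of $p$. We write $x$ for $x_1,\dots,x_n$, write $(x^N)$ for $(x_1^N,\dots,x_n^N)$, and put $a_+=\max(a,0)$.

For a local ring $(B,\m)$ of characteristic $p$ and dimension $d$, the limit
\[
\eHK(B)=\lim_{q\to\infty}q^{-d}\length(B/\m^{[q]})
\]
exists \cite{Monsky}. It is at most the Hilbert--Samuel multiplicity of $B$. We need only the following description of the $F$-signature of a pair.

\begin{theorem}[{\cite[Section 3 and Proposition 4.1]{BST}}]\label{thm.BST}
Let $0\neq f\in(x)\F_p[x]$. The function $t\mapsto s(\F_p[x]_{(x)},f^t)$ is continuous and nonincreasing. Its value at $a/q$ is $q^{-n}$ times the rank of multiplication by $f^a$ on $\F_p[x]/(x^q)$.
\end{theorem}

For an ideal $J\subseteq\Z[x]$ and any integer $N\geq1$, set
\[
h^J_p(N)=\dim_{\F_p}\F_p[x]/(J,x^N),\qquad h^J_0(N)=\dim_{\Q}\Q[x]/(J,x^N).
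\]
Since $\Z[x]/(J,x^N)$ is a finitely generated abelian group, $h^J_0(N)\leq h^J_p(N)$. For fixed $N$, equality holds for all but finitely many $p$.

\begin{lemma}\label{lem.monotone}
If $h$ is $h^J_p$ or $h^J_0$, then $h(N)$ is nondecreasing and $h(N)/N^n$ is nonincreasing.
\end{lemma}
\begin{proof}
The first claim is clear. If $z$ is an element of a ring $B$ and $B/zB$ has finite length, multiplication by $z$ maps $z^{j}B/z^{j+1}B$ onto $z^{j+1}B/z^{j+2}B$. Hence
\[
\length(B/z^NB)\geq\frac N{N'}\length(B/z^{N'}B)\qquad(N\leq N').
\]
Apply this $n$ times, changing the exponent of one variable at each step.
\end{proof}

\subsection{Integer matrices}

\begin{lemma}\label{lem.matrix}
Let $T$ be an integer matrix of rank $r$, with rank $r_p$ modulo $p$, and let $\Delta$ be a nonzero $r\times r$ minor. Then
\[
\sum_p(r-r_p)\log p\leq\log|\Delta|\leq\log\Bigl\|\bigwedge\nolimits^rT\Bigr\|,
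\]
where $\|\cdot\|$ is the Euclidean operator norm.
\end{lemma}
\begin{proof}
Exactly $r-r_p$ of the nonzero entries in the Smith normal form of $T$ are divisible by $p$, and the product of the nonzero entries divides $\Delta$. Also $\Delta$ is an entry of $\bigwedge^rT$.
\end{proof}

Recall that for any $j$, the norm $\|\bigwedge^jT\|$ is the product of the $j$ largest singular values of $T$.

\subsection{Averages over primes}
For a bounded sequence $(a_p)$ we write
\[
\mean(a_p)=\limsup_{X\to\infty}\frac1{\pi(X)}\sum_{p\leq X}a_p
=\limsup_{X\to\infty}\frac1X\sum_{p\leq X}a_p\log p.
\]
The two expressions agree by the prime number theorem. The upper density of a set of primes is the value of $\mean$ on its indicator function. The prime number theorem also gives $\sum_{y<p\leq(1+\delta)y}\log p\sim\delta y$ for fixed $\delta>0$, so the ratio of consecutive primes tends to $1$.

\begin{lemma}\label{lem.windows}
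For every $\delta>0$,
\[
\mean(a_p)\leq\limsup_{y\to\infty}\frac1{\delta y}\sum_{y<p\leq(1+\delta)y}a_p\log p.
\]
\end{lemma}
\begin{proof}
Cut $(0,X]$ at the points $X(1+\delta)^{-j}$ and add the contributions of the intervals. Those lying below a fixed bound contribute $O(1)$.
\end{proof}

\section{Comparison with the characteristic zero fiber}

In this section we construct $\lambda$ and $s_0$, and we show that they bound the invariants of every closed fiber.

\begin{setting}\label{set.main}
Let $I\subseteq(x)\Z[x]$ be an ideal. We assume that $R=\Z[x]/I$ is flat over $\Z$ and that $R\otimes\Q$ is reduced and equidimensional of dimension $d\geq1$. Let $R_p$ be the localization of $R/pR$ at $(x)$. It has dimension $d$ for every $p$. We write $e_p=\eHK(R_p)$, $h_p=h^I_p$ and $h_0=h^I_0$.

In the \emph{hypersurface case}, $I=(f)$ with $f$ primitive and squarefree, $d=n-1$, and $\mu$ is the order of $f$ at the origin. In this case we put $s_p(t)=s(\F_p[x]_{(x)},f^t)$.
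\end{setting}

We begin by presenting $\Z[x]/(J,x^N)$ with few generators and with relations of controlled size.

\begin{lemma}\label{lem.presentation}
Let $J\subseteq\Z[x]$ be an ideal and $b\geq0$ an integer with $\dim\Q[x]_{(x)}/J\leq b$. There are positive integers $M$ and $C$ such that, for all $N\geq1$,
\begin{enumerate}
\item $h^J_p(N)\leq CN^b$ for every $p\nmid M$, and
\item $\displaystyle\sum_{p\nmid M}\bigl(h^J_p(N)-h^J_0(N)\bigr)\log p\leq CN^{b+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order monomials by degree and then lexicographically. Let $\init(g)$ be the \emph{least} monomial occurring in $g$, and let $\init(J)$ be the ideal generated by all $\init(g)$ with $0\neq g\in J$. Over $\Q$, the ideals $J$ and $\init(J)$ have the same Hilbert--Samuel function at the origin. Hence the set $\mathcal B$ of monomials outside $\init(J)+(x^N)$ has $O(N^b)$ elements.

Choose $g_1,\dots,g_k\in J$ whose initial monomials generate $\init(J)$. Let $c_j$ be the coefficient of $\init(g_j)$ in $g_j$, and put $M=|c_1\cdots c_k|$ and $\Lambda=\Z[1/M]$. Give the variables positive integer weights $w_i$ such that each $\init(g_j)$ has strictly smaller weight than the other monomials of $g_j$. This is possible because only finitely many comparisons are involved. None of these choices depends on $N$. Every monomial of weight at least $W=N\sum w_i$ lies in $(x^N)$.

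Define a $\Lambda$-linear map $\rho\colon\Lambda[x]\to\Lambda^{\mathcal B}$ by descending induction on weight. It kills the monomials in $(x^N)$ and fixes those in $\mathcal B$. For any other monomial, choose an expression $x^\alpha=x^\beta\init(g_j)$ and set
\[
\rho(x^\alpha)=\rho\bigl(x^\alpha-c_j^{-1}x^\beta g_j\bigr).
\]
The recursion has depth at most $W$. Thus $M^W\rho(x^\alpha)$ is an integer vector of $\ell^1$-norm $\exp(O(N))$, uniformly in $\alpha$. Since $u-\rho(u)\in(J,x^N)\Lambda[x]$ for every $u$, we have
\[
\Lambda[x]/(J,x^N)\cong\Lambda^{\mathcal B}/\rho(J\Lambda[x]).
\]
This proves (1).

The right side is the cokernel over $\Lambda$ of the integer matrix with columns $M^W\rho(x^\alpha g)$, where $x^\alpha\notin(x^N)$ and $g$ runs through a fixed finite generating set of $J$. This matrix has $O(N^b)$ rows and its columns have length $\exp(O(N))$. By Hadamard's inequality its minors are at most $\exp(O(N^{b+1}))$. Now (2) follows from Lemma \ref{lem.matrix}.
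\end{proof}

Next we need uniform convergence. Estimates of this kind are well known, see \cite{Smirnov} and compare \cite[Section 4]{CST}. We include a proof because we need uniformity in $N$ as well as in $p$.

\begin{proposition}\label{prop.uniform}
In Setting \ref{set.main}, there are $p_0$ and $C$ such that
\[
\bigl|q^{-d}h_p(qN)-h_p(N)\bigr|\leq CN^{d-1}
\]
for all $p\geq p_0$, all powers $q$ of $p$, and all $N\geq1$. In particular, $|e_p-p^{-d}h_p(p)|\leq C/p$.
\end{proposition}
\begin{proof}
Spread out a Noether normalization, so that $R[1/M]$ is a finite extension of $A=\Z[1/M][t_1,\dots,t_d]$, generated by $\nu$ elements as a module. By our hypotheses it is torsion-free and generically \'etale over $A$. Choose $b_1,\dots,b_r\in R$ forming a basis over the fraction field of $A$, and let $0\neq c\in A$ be its discriminant. Choose $0\neq D\in A$ with $DR\subseteq\bigoplus Ab_i$.

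By generic freeness, the injection $D\colon R[1/M]\to\bigoplus Ab_i$ stays injective modulo $p$ for large $p$. Also $cD$ stays nonzero. For such $p$, the ring $\bar R=R/pR$ is torsion-free and generically \'etale over $\bar A=A/pA$, and so it is reduced. Consider
\[
G=\bar R\otimes_{\bar A}\bar A^{1/q}\subseteq H=\bar R^{1/q}.
\]
The $\bar R$-module $G$ is free of rank $q^d$. By separability, the $b_i$ form a basis of $H$ over the fraction field of $\bar A^{1/q}$. Since $H$ is integral over the normal ring $\bar A^{1/q}$, we get $cH\subseteq G$, as in \cite[Lemma 6.5]{HH}.

The cokernels of the inclusion $G\to H$ and of $c\colon H\to G$ are killed by $c$, and each is generated by at most $\nu q^d$ elements. Tensoring both maps with $\bar R/(x^N)$ gives
\[
\bigl|h_p(qN)-q^dh_p(N)\bigr|\leq\nu q^d\length\bar R/(c,x^N).
\]
The element $c$ is a nonzerodivisor on $R\otimes\Q$. After clearing its denominators, Lemma \ref{lem.presentation}(1) for $J=I+(c)$ bounds the last length by $O(N^{d-1})$, uniformly for large $p$. For the final assertion, take $N=p$ and let $q\to\infty$.
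\end{proof}

\begin{proposition}\label{prop.lambda}
In Setting \ref{set.main}, the limit $\lambda=\lim_{N\to\infty}h_0(N)/N^d$ exists, and $\lambda\leq e_\ell$ for every prime $\ell$. In the hypersurface case, $\mu/n\leq\lambda\leq\mu$.
\end{proposition}
\begin{proof}
Fix $N_0$. For large $N$, let $p$ be the least prime with $pN_0\geq N$. Then $pN_0/N\to1$, and eventually $h_p(N_0)=h_0(N_0)$. Proposition \ref{prop.uniform} gives
\[
h_0(N)\leq h_p(pN_0)\leq p^d\bigl(h_0(N_0)+CN_0^{d-1}\bigr).
\]
Thus $\limsup h_0(N)/N^d\leq h_0(N_0)/N_0^d+C/N_0$ for every $N_0$, and the limit exists. The inequality $\lambda\leq e_\ell$ follows from $h_0(\ell^j)\leq h_\ell(\ell^j)$.

In the hypersurface case, $\lambda\leq e_p\leq\mu$ for large $p$. If $a=\lfloor nN/\mu\rfloor+1$, then $f^a\in(x^N)$. Therefore $N^n\leq a\,h_0(N)$, which gives $\lambda\geq\mu/n$.
\end{proof}

The lengths $h_0(N)$ have long been considered as a naive substitute for the Hilbert--Kunz function, see the discussion in \cite{Brinkmann}. They depend on the coordinates, and $\lambda$ can be less than $1$ for a regular ring. So $\lambda$ is not the limit of the $e_p$ in general. Our aim is to bound the difference.

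We turn to $F$-signature in the hypersurface case. Let $T_N$ be the matrix of multiplication by $f$ on $\Z[x]/(x^N)$ in the monomial basis. Let $r_0(N,a)$ and $r_p(N,a)$ be $N^{-n}$ times the rank of $T_N^a$ over $\Q$ and over $\F_p$. Both are nonincreasing in $a$, and both are nondecreasing in $N$ by Lemma \ref{lem.monotone} for $J=(f^a)$.

\begin{proposition}\label{prop.szero}
In the hypersurface case, the limit $s_0(t)=\lim_{N\to\infty}r_0(N,\lceil tN\rceil)$ exists for all $t\geq0$. The function $s_0$ is $\lambda$-Lipschitz, satisfies $s_0(0)=1$, and vanishes for $t\geq n/\mu$. Moreover $s_\ell(t)\leq s_0(t)$ for every prime $\ell$.
\end{proposition}
\begin{proof}
The kernel of $T_N$ has dimension $h_0(N)$, so
\begin{equation}\label{eq.step}
0\leq r_0(N,a)-r_0(N,a+1)\leq h_0(N)/N^n=(\lambda+o(1))/N.
\end{equation}
Flatness of Frobenius on $\F_p[x]$ gives $r_p(pN,pa)=r_p(N,a)$.

Fix $N_0$ and put $a_0=\lceil tN_0\rceil+1$. For large $N$, let $p$ be the greatest prime with $pN_0\leq N$. Eventually $pa_0\geq\lceil tN\rceil$ and $r_p(N_0,a_0)=r_0(N_0,a_0)$. Hence
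\[
r_0(N,\lceil tN\rceil)\geq r_0(pN_0,pa_0)\geq r_p(pN_0,pa_0)=r_0(N_0,a_0).
\]
Letting $N_0\to\infty$ and using \eqref{eq.step}, we see that the lower limit is at least the upper limit. The Lipschitz bound also follows from \eqref{eq.step}. The vanishing holds because $f^a\in(x^N)$ when $a\mu\geq nN$. For the last claim, take $N=\ell^j$ and apply Theorem \ref{thm.BST}.
\end{proof}

\section{Torsion and Mahler measure}

For a hypersurface, we now make the constant in Lemma \ref{lem.presentation}(2) explicit. Let $\sigma_1\geq\dots\geq\sigma_{N^n}\geq0$ be the singular values of $T_N$. The following is a classical form of Szeg\H{o}'s limit theorem, and we recall the short argument.

\begin{lemma}\label{lem.Szego}
For every continuous function $\phi$ on $[0,\infty)$,
\[
\lim_{N\to\infty}N^{-n}\sum_i\phi(\sigma_i)=\int_{\T^n}\phi(|f|).
\]
\end{lemma}
\begin{proof}
Identify Laurent monomials with the standard orthonormal basis of $L^2(\T^n)$. Then $T_N$ is the compression of multiplication by $f$ to the monomials with exponents in $[0,N)^n$. In particular, all $\sigma_i$ are at most $\sup_{\T^n}|f|$.

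Fix $j\geq0$. At an exponent whose distance from the boundary of the box exceeds $2j\deg f$, the diagonal entry of $(T_N^*T_N)^j$ equals $\int|f|^{2j}$. There are $O(N^{n-1})$ other diagonal entries, and they are bounded. This proves the lemma for $\phi(z)=z^{2j}$. The general case follows by Weierstrass approximation.
\end{proof}

\begin{proposition}\label{prop.Mahler}
In the hypersurface case, as $N\to\infty$,
\begin{equation}\label{eq.MahlerHK}
\sum_p\bigl(h_p(N)-h_0(N)\bigr)\log p\leq\bigl(\mah(f)+o(1)\bigr)N^n.
\end{equation}
Furthermore, uniformly in $a\geq1$,
\begin{equation}\label{eq.MahlerSig}
\sum_p\bigl(r_0(N,a)-r_p(N,a)\bigr)\log p\leq\bigl(\mah^+(f)+o(1)\bigr)a.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{lem.matrix}, the left side of \eqref{eq.MahlerHK} is at most $\sum_{\sigma_i>0}\log\sigma_i$. Exactly $h_0(N)=O(N^{n-1})$ singular values vanish. So for fixed $0<\eta<1$,
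\[
\sum_{\sigma_i>0}\log\sigma_i\leq\sum_i\log\max(\sigma_i,\eta)+h_0(N)\log(1/\eta)
=N^n\int_{\T^n}\log\max(|f|,\eta)+o(N^n),
\]
by Lemma \ref{lem.Szego}. As $\eta\to0$ the integral decreases to $\mah(f)$. This proves \eqref{eq.MahlerHK}.

If $r$ is the rank of $T_N^a$, then
\[
\Bigl\|\bigwedge\nolimits^rT_N^a\Bigr\|\leq\Bigl\|\bigwedge\nolimits^rT_N\Bigr\|^a\leq\prod_i\max(1,\sigma_i)^a.
\]
Now \eqref{eq.MahlerSig} follows from Lemmas \ref{lem.matrix} and \ref{lem.Szego}.
\end{proof}

Every term in these two sums is nonnegative, so we may restrict them to any set of primes.

\section{Hilbert--Kunz multiplicity and $F$-signature of most fibers}

We can now prove the main results. We start with Hilbert--Kunz multiplicity.

\begin{theorem}\label{thm.HK}
In the hypersurface case of Setting \ref{set.main}, the following hold.
\begin{enumerate}
\item $\displaystyle\limsup_{X\to\infty}\frac1{\log X}\sum_{p\leq X}\frac{\log p}{p}\Bigl(e_p\log\frac{e_p}\lambda-e_p+\lambda\Bigr)\leq\mah(f)$.
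\item If $E\geq\lambda$ and $0<\varepsilon\leq1$, the primes $p$ with $e_p\geq(1+\varepsilon)E$ have upper density at most $4\,\mah(f)/(\varepsilon^2E)$. One may take $E=e_\ell$ for any prime $\ell$.
\item If $0<\varepsilon\leq1$, then $\lambda\leq e_p<(1+\varepsilon)\lambda$ outside a set of primes of upper density at most $4n\,\mah(f)/(\varepsilon^2\mu)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that, as the real number $y$ tends to infinity,
\begin{equation}\label{eq.key}
\sum_{p\geq y}\Bigl(\frac yp\,e_p-\lambda\Bigr)_+\log p\leq\bigl(\mah(f)+o(1)\bigr)y.
\end{equation}
Replacing $y$ by $\lceil y\rceil$ does not decrease the left side, so we may assume that $y=N$ is an integer. For $p\geq N$, Lemma \ref{lem.monotone} and Proposition \ref{prop.uniform} give
\[
\frac{h_p(N)}{N^{n-1}}\geq\frac Np\cdot\frac{h_p(p)}{p^{n-1}}\geq\frac Np\,e_p-\frac CN.
\]
Since $h_0(N)/N^{n-1}\to\lambda$ and $h_p(N)\geq h_0(N)$, there are numbers $\eta_N\to0$, independent of $p$, with
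\[
\Bigl(\frac Np\,e_p-\lambda\Bigr)_+\leq\frac{h_p(N)-h_0(N)}{N^{n-1}}+\eta_N.
\]
For large $p$ we have $e_p\leq\mu\leq n\lambda$, so only the primes $p\leq nN$ contribute to \eqref{eq.key}. Multiply by $\log p$ and sum over $N\leq p\leq nN$. The terms $\eta_N$ contribute $o(N)$, and \eqref{eq.MahlerHK} yields \eqref{eq.key}.

For (1), integrate \eqref{eq.key} against $dy/y^2$ on $[1,X]$ and discard the primes $p>X$. The right side becomes $(\mah(f)+o(1))\log X$. Recall that $e_p\geq\lambda$. For all but finitely many $p$ we also have $p\lambda/e_p\geq1$, and the substitution $y=pu$ gives
\[
\int_1^p\Bigl(\frac yp\,e_p-\lambda\Bigr)_+\frac{dy}{y^2}
=\frac1p\int_{\lambda/e_p}^1(ue_p-\lambda)\frac{du}{u^2}
=\frac1p\Bigl(e_p\log\frac{e_p}\lambda-e_p+\lambda\Bigr).
\]
This proves (1).

For (2), integrate against $dy/y$ instead. We obtain
\[
\mean\left(\int_0^1(ue_p-\lambda)_+\frac{du}u\right)\leq\mah(f).
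\]
If $e_p\geq(1+\varepsilon)E$, the integral is at least
\[
E\int_0^1\bigl(u(1+\varepsilon)-1\bigr)_+\frac{du}u
=E\bigl(\varepsilon-\log(1+\varepsilon)\bigr)\geq\frac{E\varepsilon^2}4.
\]
This proves (2), where $E=e_\ell$ is allowed by Proposition \ref{prop.lambda}. Part (3) is the case $E=\lambda$, since $\lambda\geq\mu/n$.
\end{proof}

\begin{theorem}\label{thm.Fsig}
In the hypersurface case of Setting \ref{set.main}, for every $t>0$ we have $s_p(t)\leq s_0(t)$ for all $p$, and
\[
\mean\bigl(s_0(t)-s_p(t)\bigr)\leq t\Bigl(\mah^+(f)+2\sqrt{\lambda\,\mah^+(f)}\Bigr).
\]
\end{theorem}
\begin{proof}
The first claim is part of Proposition \ref{prop.szero}. Fix $\delta>0$. For large $y$, put $N=\lceil y\rceil$ and $a=\lceil(1+\delta)tN\rceil$. If $y<p\leq(1+\delta)y$, then $p\geq N$ and $a/p\geq t$. By Theorem \ref{thm.BST},
\[
r_p(N,a)\leq r_p(p,a)=s_p(a/p)\leq s_p(t).
\]
On the other hand, Proposition \ref{prop.szero} gives $r_0(N,a)\geq s_0(t)-\lambda\delta t-o(1)$. Hence
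\[
s_0(t)-s_p(t)\leq\lambda\delta t+o(1)+\bigl(r_0(N,a)-r_p(N,a)\bigr).
\]
Multiply by $\log p$, sum over these primes, and divide by $\delta y$. By \eqref{eq.MahlerSig} and Lemma \ref{lem.windows},
\[
\mean\bigl(s_0(t)-s_p(t)\bigr)\leq\lambda\delta t+\frac{1+\delta}\delta\,t\,\mah^+(f).
\]
Taking the infimum over $\delta$ completes the proof.
\end{proof}

This also controls the $F$-signature of a large class of rings without a boundary.

\begin{corollary}\label{cor.suspension}
In the hypersurface case, let $S_p=\F_p[[x,u,v]]/(uv+f)$ and $\sigma=2\int_0^\infty s_0(t)\,dt$. Then $s(S_p)\leq\sigma$ for every $p$, and
\[
\mean\Bigl(1-\frac{s(S_p)}\sigma\Bigr)\leq
n^2\left(\frac{\mah^+(f)}\mu+2\sqrt{\frac{\mah^+(f)}\mu}\right).
\]
\end{corollary}
\begin{proof}
We use the formula $s(S_p)=2\int_0^\infty s_p(t)\,dt$, see \cite[Proposition 2.1]{TY}. Both $s_p$ and $s_0$ vanish for $t\geq n/\mu$. Integrating Theorem \ref{thm.Fsig} over $[0,n/\mu]$ and applying the reverse Fatou lemma gives
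\[
\mean\bigl(\sigma-s(S_p)\bigr)\leq\frac{n^2}{\mu^2}\Bigl(\mah^+(f)+2\sqrt{\mu\,\mah^+(f)}\Bigr).
\]
Finally $s_0(t)\geq(1-\lambda t)_+$, so $\sigma\geq1/\lambda\geq1/\mu$.
\end{proof}

We now drop the hypersurface assumption. For $k\geq1$, let
\[
R^{(k)}=\Z[x]\big/\bigl(g(x_1^k,\dots,x_n^k):g\in I\bigr).
\]
This is the free $R$-algebra of rank $k^n$ obtained by adjoining $k$-th roots of the coordinates. Write $R^{(k)}_p$ for the localization of its reduction at the origin. When $R$ is the hyperplane $x_1+\dots+x_n=0$, these are the Fermat rings of \cite{GM}.

\begin{theorem}\label{thm.Kummer}
In Setting \ref{set.main}, put $e_{p,k}=k^{d-n}\eHK(R_p^{(k)})$. Then $e_{p,k}\geq\lambda$ for all $p$ and $k$. There is a constant $C'$, depending only on $I$, such that
\[
\mean\bigl(e_{p,k}-\lambda\bigr)\leq C'/\sqrt k\qquad\text{for all }k\geq1.
\]
\end{theorem}
\begin{proof}
By freeness, the ideal $(x^{kN})$ has colength $k^nh_p(N)$ in $R^{(k)}_p$. The colength of $(x^q)$ is therefore at least $k^nh_0(\lfloor q/k\rfloor)$, which gives $e_{p,k}\geq\lambda$.

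Put $N_p=\lceil p/k\rceil$. The colength of $(x^{pq})$ is at most $k^nh_p(qN_p)$. For large $p$, Proposition \ref{prop.uniform} then shows that
\[
e_{p,k}\leq(k/p)^d\bigl(h_p(N_p)+CN_p^{d-1}\bigr).
\]
Fix $k$ and $0<\delta\leq1$, and for large $y$ put $N=\lceil y/k\rceil$. If $y<p\leq(1+\delta)y$, then $N\leq N_p$, and Lemma \ref{lem.monotone} gives $h_p(N_p)\leq(N_p/N)^nh_p(N)$. The ratio $h_p(N)/N^d$ is bounded by Lemma \ref{lem.presentation}(1). Hence, uniformly for these primes,
\[
e_{p,k}\leq(1+\delta)^{n-d}\,\frac{h_p(N)}{N^d}+o(1)\qquad(y\to\infty).
\]
By Lemma \ref{lem.presentation}(2), there is a constant $C''$ depending only on $I$ such that
\[
\frac1{\delta y}\sum_{y<p\leq(1+\delta)y}\frac{h_p(N)}{N^d}\log p
\leq\lambda+\frac{C''N}{\delta y}+o(1)=\lambda+\frac{C''}{\delta k}+o(1).
\]
Lemma \ref{lem.windows} now yields $\mean(e_{p,k})\leq(1+\delta)^{n-d}\bigl(\lambda+C''/(\delta k)\bigr)$. Take $\delta=k^{-1/2}$.
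\end{proof}

We close with two examples. Let $\beta_n$ be the value at $n/2$ of the density of a sum of $n$ independent uniform random variables on $[0,1]$. As $N\to\infty$, the values of the Hilbert function of $\Q[x]/(x^N)$ within bounded distance of the middle degree are asymptotic to $\beta_nN^{n-1}$. By the local central limit theorem, $\beta_n\sim\sqrt{6/(\pi n)}$.

Multiplication by $g=x_1+\dots+x_n$ modulo $(x^N)$ has maximal rank in each degree in characteristic zero \cite{Stanley}. The same is true in characteristic $p>n(N-1)$ \cite{Cook}. In these cases the dimension of its cokernel is the largest value of the Hilbert function.

\begin{example}\label{ex.sharp}
For $f=g$ we have $e_p=1$ for all $p$, and $\lambda=\beta_n$. The left side of Theorem \ref{thm.HK}(1) equals
\[
\log(1/\beta_n)-1+\beta_n=\tfrac12\log n+O(1).
\]
By Jensen's inequality, $\mah(g)\leq\frac12\log\int|g|^2=\frac12\log n$. So $\mah(f)$ cannot be replaced by $c\,\mah(f)$ in that inequality for any absolute constant $c<1$.
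\end{example}

\begin{example}\label{ex.congruence}
A congruence at one prime can determine the asymptotic value at most primes. Fix $n$, and consider a sequence of primitive forms $f$ of degree $\mu\to\infty$ with coefficients of size $\exp(o(\mu))$. Suppose that
\[
f\equiv x_1^\mu+\dots+x_n^\mu\pmod\ell
\]
for primes $\ell$ with $\ell/\mu\to\infty$. Such forms are eventually squarefree. We claim that $e_p=(\beta_n+o(1))\mu$ outside a set of primes of upper density $o(1)$.

Indeed, the cokernel of a form of degree $\mu$ has dimension at least the sum of any $\mu$ consecutive values of the Hilbert function. Thus $\lambda\geq\mu\beta_n$. For the upper bound, put $N=\lceil\ell/\mu\rceil$, so that $\ell>n(N-1)$ once $\mu\geq n$. The ring $\F_\ell[x]/(f)$ is obtained from the regular ring $\F_\ell[x]/(g)$ by extracting $\mu$-th roots of the coordinates. So for powers $q$ of $\ell$,
\[
h_\ell(\ell q)\leq\mu^nh_\ell^{(g)}(Nq)=\mu^nq^{n-1}h_\ell^{(g)}(N)=\mu^nq^{n-1}h_0^{(g)}(N).
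\]
Hence $\lambda\leq e_\ell\leq(\beta_n+o(1))\mu$. Since $\mah(f)=o(\mu)$, the claim follows from Theorem \ref{thm.HK}(3).
\end{example}

\begin{remark}
Our bounds only see sums over many primes, so they give no upper bound for $e_p$ at an individual prime. We do not know whether Theorem \ref{thm.Kummer} remains true with $\limsup_{p\to\infty}$ in place of $\mean$. Example \ref{ex.sharp} also shows that a proof of convergence for a fixed ring would need a finer characteristic zero invariant than $\lambda$.
\end{remark}

\begin{thebibliography}{BLM12}

\bibitem[AA26]{AA} R.~Ajit and D.~Apsley, \emph{Uniform positivity of the $F$-signature and pure descent of klt singularities}, arXiv:2611.26163.

\bibitem[BST13]{BST} M.~Blickle, K.~Schwede and K.~Tucker, \emph{$F$-signature of pairs: continuity, $p$-fractals and minimal log discrepancies}, J. Lond. Math. Soc. \textbf{87} (2013).

\bibitem[BLM12]{BLM} H.~Brenner, J.~Li and C.~Miller, \emph{A direct limit for limit Hilbert--Kunz multiplicity for smooth projective curves}, J. Algebra \textbf{372} (2012).

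\bibitem[Bri16]{Brinkmann} D.~Brinkmann, \emph{Hilbert--Kunz functions of surface rings of type ADE}, arXiv:1604.08435.

\bibitem[CST21]{CST} J.~Carvajal-Rojas, K.~Schwede and K.~Tucker, \emph{Bertini theorems for $F$-signature and Hilbert--Kunz multiplicity}, Math. Z. \textbf{299} (2021).

\bibitem[Cas26]{CR} J.~Castillo-Rey, \emph{Limit $F$-invariants of the simple singularities and the Fermat hypersurfaces}, arXiv:2609.39133.

\bibitem[Coo12]{Cook} D.~Cook II, \emph{The Lefschetz properties of monomial complete intersections in positive characteristic}, J. Algebra \textbf{369} (2012).

\bibitem[Dob79]{Dob} E.~Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979).

\bibitem[GM10]{GM} I.~Gessel and P.~Monsky, \emph{The limit as $p\to\infty$ of the Hilbert--Kunz multiplicity of $\sum x_i^{d_i}$}, arXiv:1007.2004.

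\bibitem[HH90]{HH} M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[Le14]{Le} T.~Le, \emph{Homology torsion growth and Mahler measure}, Comment. Math. Helv. \textbf{89} (2014).

\bibitem[LZ10]{LZ} J.~Li and F.~Zanello, \emph{Monomial complete intersections, the weak Lefschetz property and plane partitions}, Discrete Math. \textbf{310} (2010).

\bibitem[L\"uc94]{Luck} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994).

\bibitem[Men25]{Meng} C.~Meng, \emph{Limits of $F$-invariants and Riemann--Stieltjes integral}, arXiv:2507.13898.

\bibitem[Mon83]{Monsky} P.~Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983).

\bibitem[Smi20]{Smirnov} I.~Smirnov, \emph{On semicontinuity of multiplicities in families}, Doc. Math. \textbf{25} (2020).

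\bibitem[Sta80]{Stanley} R.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980).

\bibitem[Tri07]{Trivedi} V.~Trivedi, \emph{Hilbert--Kunz multiplicity and reduction mod $p$}, Nagoya Math. J. \textbf{185} (2007).

\bibitem[TY26]{TY} H.~L.~Truong and H.~N.~Yen, \emph{Ascending chains of $F$-signatures and the Brenner--Monsky quartics}, arXiv:2612.27920.

\end{thebibliography}
\end{document}
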